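# Axion Quality with Many Axions: A General Bound on the Axion Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** If CP violation at short distances is of order one, an axion which solves the strong CP problem is expected to have very nearly its standard mass. The existing argument treats one axion, perturbed by one dominant symmetry-violating term. We prove a bound for any number of axions and any number $P$ of terms, of any size. The standard mass formula is replaced by the sum rule $S\equiv\sum_i\chi/(m_i^2f_i^2)=1$. For Gaussian coefficients, and with a different constant for a broad class of other distributions, the probability that the ground state has both $|\bar\theta|<\epsilon$ and $|1-S|\ge\eta$ is at most $60\,\Delta P\,\epsilon/\eta$. Here $\Delta$ is the largest minor of the matrix of charges. The bound covers both heavier and lighter axions, and involves neither the decay constants nor the number of vacua. Examples show that the linear dependence on $\Delta$ is optimal, and that the factor $P$ cannot be reduced below $\sqrt P$.

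## 1. Introduction and Overview

The Peccei-Quinn (PQ) symmetry can be violated by higher dimension operators [1] and by small instantons [2]. Dine [3] described both as terms in a Wilsonian action defined just above the QCD scale. He observed that a term with an order one phase shifts $\bar\theta$ and the axion mass by comparable amounts. The limit on the neutron electric dipole moment then gives

$$
\delta m_a^2/m_a^2\lesssim10^{-10}. \tag{1.1}
$$

This argument expands around the QCD minimum of a single axion and keeps one term. With several axions, two difficulties arise.

1. Mixing can move every mass eigenstate away from the standard value, even if the PQ symmetry is exact. Gavela, Quílez and Ramos [4] showed that what survives is the sum rule $S=1$.
2. The potential can have exponentially many minima, some of which have small $\bar\theta$ by accident [5]. The ground state need not be near any point about which one knows how to expand. In special models it has small $\bar\theta$ for all values of the phases, although every axion is heavy [6, 7].

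So the natural extension of (1.1) to general theories is false, and one would like to know what replaces it.

Recent work has addressed parts of this question. Fernández Navarro et al. [8] generalized the sum rule to potentials which break all PQ symmetries. They take the minimum to conserve CP, and leave a model-independent treatment of that condition open. Cheek, Fowlie and Herrera [9] evaluated the probability of small $\bar\theta$ for one axion and a tower of operators with Gaussian coefficients. Demirtas et al. [10] estimated the shift of $\bar\theta$ in a large class of string compactifications. We are not aware of a bound relating $\bar\theta$ to the spectrum for a general multi-axion potential.

In this note we derive one. For Gaussian coefficients it reads

$$
\big\langle\,|1-S|\;\mathbf 1_{|\bar\theta|<\epsilon}\,\big\rangle\le60\,K\,\epsilon,\qquad K\le\Delta P, \tag{1.2}
$$

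where the average is over the parameters of the action, and $K$ is computed from the charges and the sizes of the terms. For one axion and one term of unit charge, $K=1$ and $1-S=\delta m_a^2/m_a^2$, and we recover the scaling of (1.1).

The derivation never locates the ground state. We deform the parameters so that the minimum stays at the same point of field space while $\bar\theta$ changes. Parameters with small $\bar\theta$ are thereby matched with a continuum of comparably likely parameters with larger $\bar\theta$. Bounding concentration by perturbing the random inputs is a known strategy in probability; see in particular Chatterjee [11]. Our use of an energy inequality to control a Jacobian is similar to that in the Alexandrov-Bakelman-Pucci estimate.

Section 2 describes the action and states the bounds. Section 3 bounds the probability of small $\bar\theta$, and section 4 treats the masses. In section 5 we evaluate $K$ and test the result against examples. Section 6 discusses the implications for models and the limits of the analysis.

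## 2. The Effective Action for Many Axions

### 2.1 The Potential and the Spectrum

Take $N$ axions $\phi^i$, each of period $2\pi$, with

$$
\mathcal L=\mathcal L_{\rm QCD}+\tfrac12Z_{ij}(\phi)\,\partial\phi^i\partial\phi^j+(\theta_0+q\cdot\phi)\frac{g^2}{32\pi^2}F\tilde F-W(\phi),\qquad W=\sum_{I=1}^P{\rm Re}\big(z_Ie^{iQ_I\cdot\phi}\big). \tag{2.1}
$$

The charges $q\ne0$ and $Q_I$ are integer vectors. The complex coefficients $z_I$ may come from any of the sources mentioned above, and $\theta_0$ includes the phase of the quark mass determinant. The potential at low energies is

$$
V(\phi)=E(\theta_0+q\cdot\phi)+W(\phi), \tag{2.2}
$$

where $E$ is the vacuum energy of QCD. We write $\bar\theta$ for the value of $\theta_0+q\cdot\phi$ at a minimum, reduced to $(-\pi,\pi]$.

We need little information about $E$. We assume that it is continuous, that it is $C^3$ for $|\theta|\le1$, and that in this range

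$$
E''(\theta)\le\chi\equiv E''(0),\qquad|E'''(\theta)|\le\chi . \tag{2.3}
$$

It follows that $E''\ge\chi(1-|\theta|)$ there.

These conditions hold for $E=\chi(1-\cos\theta)$. They also hold for the chiral potential [12], $E=-m_\pi^2f_\pi^2\sqrt\sigma$, with $\sigma=1-\beta\sin^2(\theta/2)$ and $\beta=4m_um_d/(m_u+m_d)^2$. In that case

$$
E'''=-\chi\,\frac{\sin\theta}{\sqrt\sigma}\left[\frac14+\frac{3(1-\beta)}{4\sigma^2}\right].
$$

For $|\theta|\le1$ we have $\sigma\ge1-\beta/4$, so the bracket lies in $(0,1]$ and $|\sin\theta|/\sqrt\sigma<1$.

Let $H$ be the Hessian of $V$ at the minimum. The canonically normalized mass eigenstates $a_i$ enter the QCD angle as $\bar\theta+\sum_ia_i/f_i$. Define

$$
S=\sum_i\frac{E''(\bar\theta)}{m_i^2f_i^2}=E''(\bar\theta)\;q^TH^{-1}q . \tag{2.4}
$$

At the values of $\bar\theta$ of interest, $E''(\bar\theta)$ is indistinguishable from $\chi$. The matrix $Z$ drops out of (2.4), so PQ violation in the kinetic terms is included. The last expression is a zero-momentum response, and we take it as the definition of $S$ when some axions lie above the QCD scale.

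If $q$ is not in the real span of the $Q_I$, there is an exact PQ symmetry and $S=1$ [4]. We therefore suppose that $q$ is in the span. Directions orthogonal to all the $Q_I$ are then flat and do not couple to gluons. After removing them, the $Q_I$ span $\mathbb R^N$.

### 2.2 Order One CP Violation

We take $\theta_0$ to be uniformly distributed and independent of the $z_I$. Each $z_I$ has a characteristic size $A_I>0$, which is $\Lambda_I^4$ in the notation of [3]. We require the joint density $p(z)$ to satisfy, for some constant $b$ and all $I,J$,

$$
\int|z_J|\,p\le A_J,\qquad\int|\nabla_Ip|\le\frac b{A_I},\qquad\int|z_J|\,|\nabla_Ip|\le\frac{bA_J}{A_I}. \tag{2.5}
$$

Here $\nabla_I$ is the gradient in the complex $z_I$ plane, understood as a measure if $p$ has jumps. The conditions say that no coefficient is fixed, even given the others, to a relative accuracy much better than $1/b$.

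Independent Gaussians with $\langle|z_I|^2\rangle=A_I^2$, the type of prior used in [9], satisfy (2.5) with $b=2$. So do independent coefficients uniform in the discs $|z_I|\le A_I$. In general the $z_I$ may be correlated, and their phases need not be uniform.

### 2.3 The Bounds

By a *relation* we mean integers $n\ge1$ and $c_I$ such that

$$
n\,q=\sum_Ic_IQ_I .\qquad\text{Set}\quad R=\sum_I\frac{|c_I|}{\sqrt{A_I}} . \tag{2.6}
$$

Relations exist because $q$ is in the span of the $Q_I$. We also define

$$
\kappa=\min_{q\cdot x=1}\sum_IA_I(Q_I\cdot x)^2,\qquad K=\min_{\rm relations}\frac{\kappa R^2}{n}. \tag{2.7}
$$

The minimizing real vector $x$ is the best approximation to a PQ direction, and $\kappa$ measures the stiffness of $W$ along it.

Let $0<\epsilon\le1/6$, and evaluate $\bar\theta$ and $S$ in the ground state. If there are several ground states, any one may be chosen. Under assumptions (2.3) and (2.5) we will prove the following.

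1. **Quality.** For every relation,
$$
{\rm Prob}\big(|\bar\theta|<\epsilon\big)\le6\epsilon\left(n+\frac{b\chi R^2}{n}\right). \tag{2.8}
$$
2. **Mass.**
$$
\big\langle|1-S|\,\mathbf 1_{|\bar\theta|<\epsilon}\big\rangle\le15\,(b+2)\,K\,\epsilon . \tag{2.9}
$$
3. **Charges.** If $\Delta$ is the largest absolute value of a minor of the matrix with rows $Q_I$, then
$$
K\le\Delta P . \tag{2.10}
$$

Note that (2.8) involves only the terms which appear in the chosen relation. No other term in the potential, however large, can repair the damage these do.

## 3. The Distribution of $\bar\theta$

Write $\omega=(\theta_0,z)$, with measure $d\omega=d\theta_0\,d^{2P}z/2\pi$. The *band of width $w$* is the set of $\phi$ for which $\theta_0+q\cdot\phi$ lies in $[-w,w]$ modulo $2\pi$. Let $\mathcal G$ be the set of $\omega$ for which some minimum of $V$ over the band of width 1 has $|\bar\theta|<\epsilon$. If the ground state has $|\bar\theta|<\epsilon$, then $\omega\in\mathcal G$.

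Fix a relation. We will show that, for any integrable $h(z)\ge0$ of bounded variation,

$$
\int_{\mathcal G}h\,d\omega\le6n\epsilon\int h+\frac{6\epsilon\chi R}{n}\sum_I|c_I|\sqrt{A_I}\int|\nabla_Ih| . \tag{3.1}
$$

Taking $h=p$ gives (2.8). The inequality is trivial if $\epsilon>1/(6n)$, so in this section we assume $\epsilon\le1/(6n)$.

Degenerate minima can be ignored. Since the $Q_I$ span $\mathbb R^N$, the map $z\mapsto\nabla_\phi V$ is onto. The stationary points $(\omega,\phi)$ with $|\bar\theta|<1$ therefore form a $C^1$ manifold of the same dimension as the space of $\omega$. Its projection to that space is singular exactly where $\det H=0$.

By Sard's theorem, all these stationary points are nondegenerate for almost every $\omega$. The nondegenerate ones lie on countably many $C^1$ branches $\phi(\omega)$. After discarding a null set, we can thus divide $\mathcal G$ into countably many measurable pieces, and on each piece choose the minimum to lie on a single branch.

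### 3.1 A Deformation Which Preserves the Minimum

Let $\omega\in\mathcal G$, with chosen minimum $\phi$ and angle $\bar\theta$. For $0<t\le1/(3n)$, define $\omega'=T_t\omega$ by

$$
\theta_0'=\theta_0+t,\qquad z_I'=z_I+e^{-iQ_I\cdot\phi}\Big(-s_I+\frac{i\tau c_I}{n}\Big), \tag{3.2}
$$

where

$$
\tau=E'(\bar\theta+t)-E'(\bar\theta),\qquad s_I=\frac{5\chi t}{2n}\,R\,|c_I|\sqrt{A_I}.
$$

By (2.3), $0\le\tau\le\chi t$. The terms proportional to $\tau$ cancel the extra force from QCD, and those proportional to $s_I$ deepen the minimum.

We claim that $\phi$ minimizes the new potential $V'$ over the new band of width $w=1/(2n)$. Its angle is now $\bar\theta+t$, which is interior to that band.

Let $\phi+y$ be any point of the new band, with angle $\bar\theta+t+v$. Then $|v|<1/n$, and $v\equiv q\cdot y$ modulo $2\pi$. In the original theory this point has angle $\bar\theta+v\in[-w-t,w]\subset[-1,1]$. Hence

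$$
V(\phi+y)\ge V(\phi). \tag{3.3}
$$

Put $u_I=Q_I\cdot y$. The change in the energy difference is

$$
\begin{aligned}
\Gamma(y)&\equiv[V'(\phi+y)-V'(\phi)]-[V(\phi+y)-V(\phi)]\\
&=\int_0^v\big[E'(\bar\theta+t+v')-E'(\bar\theta+v')\big]dv'-\frac\tau n\sum_Ic_I\sin u_I+\sum_Is_I(1-\cos u_I).
\end{aligned} \tag{3.4}
$$

The integrand equals $\tau$ at $v'=0$, and by (2.3) its derivative is at most $\chi t$ in magnitude. So the integral is at least $\tau v-\chi tv^2/2$.

To compare this with the other terms, set

$$
\psi=nv,\qquad D=\sum_I|c_I|\,|e^{iu_I}-1| .
$$

We have $|\psi|<1$, and the relation (2.6) gives $\psi\equiv\sum_Ic_Iu_I$ modulo $2\pi$. Thus $e^{i\psi}=\prod_j(1+\delta_j)$, where the list of $\delta_j$ contains $e^{i\,{\rm sgn}(c_I)u_I}-1$ repeated $|c_I|$ times. Each factor has unit modulus, and $\sum_j|\delta_j|=D$.

Telescoping the product gives $|e^{i\psi}-1|\le D$. Telescoping once more gives

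$$
\Big|e^{i\psi}-1-\sum_j\delta_j\Big|=\Big|\sum_j\delta_j\Big(\prod_{k<j}(1+\delta_k)-1\Big)\Big|\le\sum_{k<j}|\delta_j||\delta_k|\le\frac{D^2}2 .
$$

From the first inequality, and the imaginary part of the second,

$$
\psi^2\le\frac{D^2}{4\sin^2(1/2)}\le\frac{11}{10}D^2,\qquad\Big|\sin\psi-\sum_Ic_I\sin u_I\Big|\le\frac{D^2}2 . \tag{3.5}
$$

Also $|\psi-\sin\psi|\le\psi^2/6$. The first two terms in (3.4) therefore sum to at least

$$
\frac\tau n\Big(\psi-\sum_Ic_I\sin u_I\Big)-\frac{\chi t\psi^2}{2n^2}\;\ge\;-\frac{\chi t}n\Big(\frac{\psi^2}6+\frac{D^2}2+\frac{\psi^2}2\Big)\;\ge\;-\frac{37}{30}\,\frac{\chi t}nD^2 .
$$

For the last term, the Cauchy-Schwarz inequality gives

$$
D^2\le2R\sum_I|c_I|\sqrt{A_I}\,(1-\cos u_I),
$$

so that term is at least $\frac54(\chi t/n)D^2$. Altogether,

$$
\Gamma(y)\ge\frac{\chi t}{60\,n}\,D^2\ge0 . \tag{3.6}
$$

With (3.3), this proves the claim. It has three further consequences.

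1. Any other minimum of $V'$ over the new band has $D=0$, and hence $v=0$ by (3.5). All such minima thus have the same angle, $\Theta(\omega')=\bar\theta+t$, and the same $e^{iQ_I\cdot\phi}$ whenever $c_I\ne0$. These data determine the shift (3.2) from $\omega'$ and $t$. So $T_t$ is one-to-one on $\mathcal G$.
2. A given $\omega'$ can belong to $T_t\mathcal G$ only if $|t-\Theta(\omega')|<\epsilon$. The set of such $t$ has length at most $2\epsilon$.
3. Since $\Gamma$ has a minimum at $y=0$, the new Hessian satisfies $H'\ge H>0$.

### 3.2 The Volume of the Deformed Set

Because $\phi$ depends on $\omega$, the map $T_t$ is not a translation, and we need its Jacobian.

Regard (3.2) for the moment as a map of the triples $(\theta_0,z,\phi)$ which leaves $\phi$ fixed. Here $\phi$ is an independent variable, and $\bar\theta$ stands for $\theta_0+q\cdot\phi$. This map translates $\theta_0$, and shifts $z$ by a function of $\theta_0$ and $\phi$ alone, so it has unit Jacobian. It also leaves $G=\nabla_\phi V$ unchanged, since the change in $G$ is

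$$
\tau q-\frac\tau n\sum_Ic_IQ_I=0 .
$$

Near a nondegenerate stationary point we may use $G$ as a coordinate in place of $\phi$. This change of coordinates has Jacobian $\det H$ before the map and $\det H'$ after it. In the new coordinates the map has the form $(\omega,G)\mapsto(T_t(\omega,G),G)$. Setting $G=0$, we find

$$
\det\frac{\partial\,T_t\omega}{\partial\omega}=\frac{\det H'}{\det H}\ge1 . \tag{3.7}
$$

As $T_t$ is one-to-one, any function $\rho\ge0$ obeys $\int_{\mathcal G}\rho(T_t\omega)\,d\omega\le\int_{T_t\mathcal G}\rho\,d\omega$. We integrate this over $t$ and use the second consequence above:

$$
\int_0^{1/3n}dt\int_{\mathcal G}\rho(T_t\omega)\,d\omega\le2\epsilon\int\rho\,d\omega . \tag{3.8}
$$

Next we bound the speed of the deformation. If $c_I\neq0$ then $R\sqrt{A_I}\ge1$, so

$$
\Big|\frac{dz_I'}{dt}\Big|\le r_I\equiv\frac{3\chi}{n}R\,|c_I|\sqrt{A_I}.
$$

For smooth $h$ it follows that

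$$
h(\omega)\le h(T_t\omega)+\int_0^{1/3n}ds\sum_Ir_I\,|\nabla_Ih|(T_s\omega).
$$

Integrate over $\mathcal G$, average over $t\in(0,1/3n]$, and apply (3.8) to both terms. The result is

$$
\int_{\mathcal G}h\,d\omega\le6n\epsilon\int h+2\epsilon\sum_Ir_I\int|\nabla_Ih|,
$$

which is (3.1). A general $h$ is reached by smoothing, which converges in $L^1$ and does not increase $\int|\nabla_Ih|$.

Terms with $c_I=0$ entered only through the use of Sard's theorem. So (2.8) continues to hold if any $C^2$ function of $\phi$, independent of $\theta_0$ and $z$, is added to $W$.

## 4. Heavier and Lighter Axions

Throughout this section, $S$ is evaluated at a minimum of $V$ over the band of width 1. We will see that it has the same value at all such minima for almost every $\omega\in\mathcal G$. We write $(X)_+=\max(X,0)$.

### 4.1 Heavier Axions

Let $x$ be the minimizing vector in (2.7), and put $k(z)=\sum_I|z_I|(Q_I\cdot x)^2$. Then $x^THx\le E''+k$. The Cauchy-Schwarz inequality gives $1=(q\cdot x)^2\le(q^TH^{-1}q)(x^THx)$. Since $E''(\bar\theta)\ge5\chi/6$ on $\mathcal G$,

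$$
1-S\le\frac{k}{E''+k}\le\min\Big(1,\frac{6k}{5\chi}\Big). \tag{4.1}
$$

Take the relation which attains the minimum $K$. Contracting (2.6) with $x$ gives

$$
n\le R\,\max_I\sqrt{A_I}\,|Q_I\cdot x|\le R\sqrt\kappa,
$$

and so $n\le\kappa R^2/n=K$. There are now two cases.

If $\kappa\ge\chi$, we use $1-S\le1$ and (3.1) with $h=p$:

$$
\big\langle(1-S)_+\mathbf 1_{\mathcal G}\big\rangle\le6\epsilon\Big(n+\frac{b\kappa R^2}n\Big)\le6(b+1)K\epsilon .
$$

If $\kappa<\chi$, we use (3.1) with $h=kp$. From (2.5), and $|\nabla_Ik|=(Q_I\cdot x)^2\le\kappa/A_I$, we have

$$
\int h\le\kappa,\qquad\int|\nabla_Ih|\le\frac{(b+1)\kappa}{A_I}.
$$

Therefore

$$
\big\langle(1-S)_+\mathbf 1_{\mathcal G}\big\rangle\le\frac{36\epsilon}{5\chi}\Big(n\kappa+\frac{(b+1)\chi\kappa R^2}n\Big)\le\frac{36}5(b+2)K\epsilon . \tag{4.2}
$$

The final bound in (4.2) holds in both cases.

### 4.2 Lighter Axions

There is no analogue of (4.1) in the other direction. Negative curvature in $W$ can make $H$ nearly singular and $S$ arbitrarily large. We will show instead that, on average, such cases cannot outweigh those with $S<1$.

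Fix $z$ and vary $\theta_0$. Differentiating $\nabla_\phi V=0$ along a branch gives $H\,d\phi=-E''q\,d\theta_0$, and hence

$$
\frac{d\bar\theta}{d\theta_0}=1-S . \tag{4.3}
$$

The minimum can also jump between branches, but we now show that $\bar\theta$ only jumps downward.

Let $\hat W(s)$ be the minimum of $W$ subject to $q\cdot\phi\equiv s$. Then $\bar\theta$ minimizes $E(\theta)+\hat W(\theta-\theta_0)$ over $\theta\in[-1,1]$. Take $\theta_1<\theta_2$, with minimizers $\theta_1+s_1$ and $\theta_2+s_2$, and suppose that $s_2>s_1$. The points $\theta_1+s_2$ and $\theta_2+s_1$ lie strictly between the two minimizers, so they are allowed competitors. Adding the two minimality conditions, $\hat W$ cancels and we get

$$
E(\theta_1+s_1)+E(\theta_2+s_2)\le E(\theta_1+s_2)+E(\theta_2+s_1).
$$

This contradicts the strict convexity of $E$ on $[-1,1]$.

So $\bar\theta(\theta_0)-\theta_0$ is non-increasing, for any choice of minimizers. It follows that $\bar\theta$ is unique except at countably many $\theta_0$, and is differentiable almost everywhere. Two functions which agree on a set have the same derivative at every non-isolated point of the set where both are differentiable. Applying this to each of the countably many branches, we see that for almost every $\omega\in\mathcal G$, (4.3) holds at every minimum. In particular, $S$ does not depend on the choice of minimum.

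Now let $Y(\theta_0)=\max(-\epsilon,\min(\bar\theta,\epsilon))$. This function is periodic, and $Y-\theta_0$ is non-increasing. Its derivative equals $(1-S)\mathbf 1_{\mathcal G}$ almost everywhere. The derivative of a non-increasing function is integrable, and its integral is at least the total change in the function. Thus

$$
\int_0^{2\pi}(1-S)\,\mathbf 1_{\mathcal G}\,d\theta_0\ge Y(2\pi)-Y(0)=0 .
$$

Averaging over $z$,

$$
\big\langle(S-1)_+\mathbf 1_{\mathcal G}\big\rangle\le\big\langle(1-S)_+\mathbf 1_{\mathcal G}\big\rangle . \tag{4.4}
$$

Together with (4.2), this gives $\langle|1-S|\mathbf 1_{\mathcal G}\rangle\le\frac{72}5(b+2)K\epsilon$. A ground state with $|\bar\theta|<\epsilon$ is a minimum over the band, so (2.9) follows.

## 5. The Role of the Charges

### 5.1 The Size of $K$

The vector $x$ in (2.7) satisfies the Lagrange condition $\sum_IA_I(Q_I\cdot x)Q_I=\kappa q$. So the real numbers $\gamma_I=A_I(Q_I\cdot x)/\kappa$ solve $\sum_I\gamma_IQ_I=q$. By the Cauchy-Schwarz inequality,

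$$
\sum_I\frac{|\gamma_I|}{\sqrt{A_I}}=\frac1\kappa\sum_I\sqrt{A_I}\,|Q_I\cdot x|\le\sqrt{\frac P\kappa}. \tag{5.1}
$$

Now minimize the left side over all real solutions $\gamma$, and choose a minimizer with the fewest nonzero entries. The corresponding $Q_I$ are linearly independent. If they were not, we could move $\gamma$ along a linear dependence among them. The sum is locally linear in this direction, and hence constant at a minimum, so we could continue until another entry vanished.

By Cramer's rule, this minimizer has the form $\gamma_I=c_I/n$, where the $c_I$ are integers and $n$ is the absolute value of a minor. This is a relation with $n\le\Delta$ and $R/n\le\sqrt{P/\kappa}$. Therefore $K\le nP\le\Delta P$, which is (2.10).

Often $K$ is much smaller. For one axion with $q=1$ and harmonics $Q_j=j$, the relations with a single term give

$$
K\le\frac{\sum_jj^2A_j}{\max_j\,jA_j}. \tag{5.2}
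$$

Another simple case is a strong hierarchy, $A_1\gg A_2\gg\cdots$, as expected for instantons with well separated actions. Let $r$ be the first index for which $q$ lies in the real span of $Q_1,\dots,Q_r$. Let $n_*$ be the smallest positive integer for which $n_*q$ lies in their integer span. For this relation $c_r\neq0$ and $R^2\simeq c_r^2/A_r$.

As a trial vector in (2.7), take $x$ orthogonal to $Q_1,\dots,Q_{r-1}$, with $q\cdot x=1$. Then $Q_r\cdot x=n_*/c_r$, and $\kappa\le(1+o(1))A_rn_*^2/c_r^2$. As the ratios of scales become large,

$$
K\le(1+o(1))\,n_* . \tag{5.3}
$$

Here the bound depends on a single integer, however many axions and terms there are.

### 5.2 Large Denominators

Take $E$ to be even and increasing on $[0,\pi]$. Consider one axion with $q=1$ and a single term of charge $n$, so that $K=\Delta=n$. As $A\to\infty$, the field is fixed at one of $n$ degenerate minima of $W$, and QCD selects the one with the smallest $|\bar\theta|$. Then $\bar\theta$ is uniform on $[-\pi/n,\pi/n]$, and $S\to0$. For $\epsilon\le\pi/n$,

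$$
\big\langle|1-S|\mathbf 1_{|\bar\theta|<\epsilon}\big\rangle\to\frac{K\epsilon}\pi . \tag{5.4}
$$

So (2.9) is optimal up to its numerical constant, and the linear dependence on $\Delta$ cannot be improved. This example is the discretuum of [6, 7].

Small individual charges do not exclude this behavior. In terms of unit vectors $e_I$, take the clockwork [13, 7] with $q=e_1$, $Q_I=3e_I-e_{I+1}$ for $I<N$, and $Q_N=3e_N$. At the minima of $W$, the field $\phi^1$ takes $3^N$ equally spaced values. The ground state therefore has $|\bar\theta|\le\pi/3^N$ for all phases. For $N=23$ this is below $10^{-10}$, with axions as heavy as we like.

### 5.3 Many Comparable Terms

Some growth with $P$ is necessary even when $\Delta=1$. Take an axion $\phi_0$, with $q\cdot\phi=\phi_0$, and $M$ chains of 20 links each:

$$
W=\sum_{j=1}^M\sum_{l=1}^{20}{\rm Re}\big(z_{jl}\,e^{i(\phi_{j,l}-\phi_{j,l-1})}\big),\qquad\phi_{j,0}=0,\quad\phi_{j,20}=\phi_0 .
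$$

The charges form the incidence matrix of a graph, so $\Delta=1$, and $P=20M$. Let the $z_{jl}$ be independent and uniform in the annulus $A/2\le|z|\le A$, for which $b=4$. Choose $E=\chi(1-\cos\theta)$ with $\chi=MA$.

First we show that the masses are shifted by an amount independent of $M$. For given $\phi_0$, each chain must absorb a total twist of at most $\pi$. Sharing it equally among the links costs at most $\pi^2A/40<A/4$. In the ground state, each link is therefore within $A/4$ of its own minimum energy, and has curvature at least $|z|-A/4\ge A/4$. Adding the links in series and the chains in parallel gives $x^TW''x\ge(MA/80)(q\cdot x)^2$ for every $x$. Hence $1-S\ge1/81$.

Next we show that $\bar\theta$ is small. The function $\hat W(s)$ is a sum of $M$ independent periodic functions. Each has slope at most $A$ and is translated by a uniform random phase, so its slope has zero mean. Thus $\langle\hat W'^2\rangle\le MA^2$. Comparing the ground state with the point $\phi_0=-\theta_0$,

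$$
\frac{2\chi\bar\theta^2}{\pi^2}\le\hat W(-\theta_0)-\hat W(\bar\theta-\theta_0)\le|\bar\theta|\,\mathcal M(-\theta_0),
$$

where $\mathcal M(s)$ is the largest average of $|\hat W'|$ over an interval ending at $s$. The Hardy-Littlewood maximal inequality states that $\int\mathcal M^2\le C\int\hat W'^2$, with a universal constant $C$. It follows that $\langle\bar\theta^2\rangle\le C'/M$, with $C'$ also universal.

For $\epsilon=\sqrt{2C'/M}$, we then have $|\bar\theta|<\epsilon$ with probability at least $1/2$. The left side of (2.9) is at least $1/162$, which is a constant times $\sqrt P\,\epsilon$. So the best possible power of $P$ lies between $1/2$ and $1$. We have not determined it.

## 6. Conclusion: Implications for Model Building

### 6.1 Heavy and Light Axions

With $b=2$ and $\epsilon=10^{-10}$, Markov's inequality turns (2.9) into

$$
{\rm Prob}\big(|\bar\theta|<10^{-10}\ \text{and}\ |1-S|\ge\eta\big)\le\frac{6\times10^{-9}\,K}{\eta}. \tag{6.1}
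$$

Suppose that a theory solves the strong CP problem for at least half of its parameter space. Then the mean of $|1-S|$ over the successful cases is at most $1.2\times10^{-8}K$. For example, a theory with a hundred axions, a thousand terms and $\Delta=1$ obeys the sum rule on average to about one part in $10^5$.

This constrains the individual states as well. By (2.4), every state has $m_i^2f_i^2\ge\chi/S$, and at least one has $m_i^2f_i^2\le N\chi/S$. The conclusions drawn in [4] for an exact PQ symmetry are therefore stable under generic PQ violation.

Conversely, to obtain $|\bar\theta|<10^{-10}$ and $|1-S|\ge1/2$ with probability one half requires

$$
\Delta P\ge K\ge4\times10^7 .
$$

If every $Q_I$ has length at most $\ell$, Hadamard's inequality gives $\Delta\le\ell^N$. For fixed $\ell$ and polynomially many terms, the number of axions must then grow at least as $\log(1/\epsilon)$. The clockwork attains this rate.

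### 6.2 Metastable Vacua and Other Limitations

The mass bound concerns the ground state, or more generally the lowest state with $|\bar\theta|\le1$. It does not cover an arbitrary metastable vacuum selected by cosmology.

The quality bound does have a version for all local minima. The map (3.2) is one-to-one on pairs $(\omega,\phi)$. By (3.6) it takes nondegenerate local minima to local minima, and (3.7) still applies. So (3.8) holds with a sum over minima on both sides. If $|\nabla_Ip|\le bp/A_I$ pointwise, the expected number of minima with $|\bar\theta|<\epsilon$ is then at most the right side of (2.8) times the expected total number. A large landscape can contain vacua with small $\bar\theta$, as in [5], but on average their fraction obeys the same bound.

Our assumptions require some uncertainty in the magnitudes of the coefficients as well as in their phases. They exclude exact relations among the $z_I$, such as those among the harmonics generated by a strongly coupled hidden sector. We have also made no attempt to optimize the numerical constants.

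### 6.3 What a Nonstandard Axion Requires

A theory of the form (2.1), whose ground state has small $\bar\theta$ and violates the sum rule by an order one amount without an accident, must have at least one of three features.

1. Its parameters are correlated or tuned, so that the assumptions of section 2.2 fail or $b$ is enormous. Mirror, product group and $Z_N$ models [14] are of this type, since they tie the new phases to $\theta_0$.
2. Its charge matrix has a very large minor, as in the discretuum of section 5.2.
3. It contains a very large number of symmetry-violating terms.

In every other case, the relation between the axion masses and their couplings to gluons holds to an accuracy set by the limit on $\bar\theta$, however many vacua the potential has.
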